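# IRREDUCIBLE HEEGAARD SPLITTINGS OF HIGH GENUS FROM ONE OR TWO TWISTS

Claude

*Autonomous unpublished manuscript*

**Abstract:** Lustig and Moriah obtained irreducible Heegaard splittings of high genus by twisting a trellis surface at least six times along a knot which lies on it. We show that two twists suffice. For their splittings of arbitrarily large genus this is the exact range, since a single twist gives stabilized splittings. For plats whose twist coefficients all have absolute value at least four, every non-zero number of twists gives a strongly irreducible splitting.

## §0. Introduction

Let $M=V\cup_\Sigma W$ be a Heegaard splitting of genus at least two of a closed orientable 3-manifold. A *meridian* of $V$ or $W$ is an essential curve on $\Sigma$ which bounds a disk on that side. The splitting is *weakly reducible* if some meridian of $V$ is disjoint from some meridian of $W$. Otherwise it is *strongly irreducible*, and in particular irreducible. It is *horizontal* for a knot $K\subset\Sigma$ if $K$ meets every meridian of $V$ and of $W$.

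Let $t$ be the Dehn twist at $K$, and let $\Sigma_k$ be the splitting obtained by replacing each meridian $E$ of $W$ by $t^k(E)$. If $M=S^3$ and $\Sigma$ gives $K$ the framing $a(K)$, we choose the direction of $t$ so that $\Sigma_k$ is a splitting of the surgery manifold $K(\frac{1+k\,a(K)}{k})$.

Casson and Gordon proved that if $\Sigma$ is horizontal and weakly reducible, then $\Sigma_k$ is strongly irreducible for $|k|\ge 6$ (see the appendix of [MS]). Lustig and Moriah [LM, Theorems 0.1 and 0.2] applied this to knots carried by a *trellis* (see Section 2). They obtained irreducible splittings of non-minimal genus from plats, and of arbitrarily large genus from flypes, always for $|k|\ge6$. The same bound appears in [Mo] and [Yo], while [MSS, Theorem 7.6] states the Casson–Gordon theorem with five twists.

Fewer twists have been treated in special situations. These include the double of a handlebody (Casson and Gordon, see [Yo]), Seifert fibered spaces [Se], and diagrams with a parity condition, where the conclusion is that the splitting is not stabilized [Le].

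We count half twists so that an unknotted Möbius band with $a$ half twists has boundary slope $2a$. Our first result concerns plats.

**Theorem 0.1.** *Let $K$ be a knot given as a $2n$-plat with $m$ rows, where $n\geq 3$ and $m\ge3$ is odd, and assume that all twist coefficients satisfy $|a_{i,j}|\ge3$. Then the trellis splitting of $K(\frac{1+k\,a(K)}{k})$, of genus $m(n-1)$, is strongly irreducible for all $|k|\ge2$. It is also strongly irreducible for $k=\pm1$, provided that no coefficient equals $-3k$.*

*In particular, if all $|a_{i,j}|\ge4$, it is strongly irreducible if and only if $k\ne0$.*

These manifolds have Heegaard genus at most $n$, so none of the splittings is of minimal genus. The values $k=\pm1$ are integral surgeries. For flypes the answer is different.

**Theorem 0.2.** *Let $K$ be a knot carried by a generalized trellis $T$ of genus $g(T)\ge3$.*

*(a) If the trellis splitting $\Sigma$ is horizontal, then $\Sigma_k$ is strongly irreducible for all $|k|\ge2$.*

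*(b) Assume that all coefficients satisfy $|a_{i,j}|\ge3$, and that $T$ has an interior pair of edges whose coefficients have absolute value at least $4$. Let $\Sigma(r)$ be the trellis splitting, of genus $g(T)+2|r|$, obtained by an $r$-flype at this pair. Then $\Sigma(r)_k$ is a strongly irreducible splitting of $K(\frac{1+k\,a(K)}{k})$ for all $r$ and all $|k|\ge2$. If $|r|\ge2$ and $|k|\le1$, then $\Sigma(r)_k$ is stabilized.*

The examples in (b) also determine the best constant for arbitrary 3-manifolds.

**Theorem 0.3.** *If $\Sigma$ is horizontal and weakly reducible, then $\Sigma_k$ is strongly irreducible for $|k|\ge3$. The bound cannot be lowered to $2$, even if $\Sigma$ is stabilized.*

The main tool is a signed intersection number in the annular cover of $K$, which refines the annular distance of Masur and Minsky [MM]. Bounding the twisting of meridians by means of waves is the idea of Casson and Gordon. Related bounds appear in [MaS, Theorem 10.1] and [Yo], and the use of cut vertices goes back to Whitehead [Wh]. What we add is control of the place along $K$ at which two meridians can cross.

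Two cases remain open. We do not decide Theorem 0.1 when $k=\pm1$ and $-3k$ is a coefficient. We also do not know whether $|k|\geq 2$ suffices for every horizontal surface in $S^3$.

## §1. Corners of meridians

Give $\Sigma$ a hyperbolic metric and fix a lift $\tilde K$ of $K$ to the universal cover. Its endpoints cut the circle at infinity into two open arcs $L$ and $R$. Identify each arc with $\mathbb R$ so that a generator of the stabilizer of $\tilde K$ acts on both by adding $1$. We name the arcs so that $t$ shifts $R$ forward relative to $L$.

**Definition 1.1.** A *corner* of a simple closed curve is a lift $\alpha$ with endpoints $x_\alpha\in L$ and $y_\alpha\in R$. We write $\alpha\le\beta$ if $x_\alpha\le x_\beta$ and $y_\alpha\le y_\beta$, and we put
$$\alpha\cdot\beta=\lfloor y_\alpha-y_\beta\rfloor-\lfloor x_\alpha-x_\beta\rfloor .$$

Two corners which share one endpoint share both. Hence $\alpha\cdot\beta$ counts, with sign, the translates of $\beta$ which $\alpha$ crosses. It is antisymmetric, and it vanishes for corners of disjoint curves. Since $\lfloor u+v\rfloor-\lfloor u\rfloor-\lfloor v\rfloor\in\{0,1\}$, we have
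$$|\alpha\cdot\gamma-\alpha\cdot\beta-\beta\cdot\gamma|\le1.\tag{1}$$

**Lemma 1.2.** *If $D$ is disjoint from $t^k(E)$ and $k>0$, then $\alpha\cdot\varepsilon\ge k$ for all corners $\alpha$ of $D$ and $\varepsilon$ of $E$. If $k<0$, then $\alpha\cdot\varepsilon\le k$.*

**Proof.** Lift $t$ so that it fixes the region adjacent to $\tilde K$ on the side of $L$. This lift shears along all lifts of $K$ in the same rotational sense. It therefore moves points at infinity in one direction only, namely forward on $R$ and backward on $L$. The shear along $\tilde K$ itself adds $1$ on $R$.

So for $k>0$ the curve $t^k(E)$ has a corner $\varepsilon'$ with $x_{\varepsilon'}\le x_\varepsilon$ and $y_{\varepsilon'}\ge y_\varepsilon+k$. Thus $0=\varepsilon'\cdot\alpha\ge\varepsilon\cdot\alpha+k$. The case $k<0$ is symmetric. ∎

Let $H$ be $V$ or $W$. A *disk system* $\Delta$ is a family of disjoint meridian disks which cuts $H$ into balls and whose boundary is in minimal position with $K$. It cuts $\Sigma$ into spheres with holes. The *Whitehead graph* of such a sphere $P$ has the holes as vertices and the arcs of $K\cap P$ as edges. If none of these graphs has a loop, minimal position is automatic.

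A corner $\alpha$ *lies in* an edge $f$ if $\eta\le\alpha\le\eta'$, where $\eta,\eta'$ are the corners of $\partial\Delta$ through the two ends of a lift of $f$ to $\tilde K$. Corners which lie in different edges have product $0$.

Put a meridian $D$ of $H$ in minimal position with $K$ and $\partial\Delta$. If $D$ misses $\Delta$, put $w=D$. This curve separates the holes of some $P$ into two non-empty sets. Otherwise an outermost arc in the disk bounded by $D$ gives a *wave* $w\subset D$. This is an arc in some $P$, from a hole $v$ to itself, which separates the other holes into two non-empty sets.

**Lemma 1.3.** *(a) If $w$ crosses an edge $f$, not incident to $v$ in the case of a wave, then $D$ has a corner in $f$.*

*(b) Let $Z$ be a set of edges after whose removal every Whitehead graph is connected and has no cut vertex. Then every meridian of $H$ has a corner in an edge outside $Z$.*

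**Proof.** Consider the lift of $D$ through the crossing point. Either it stays in one lift of $P$, or it enters and leaves this lift through lines covering $v$. By minimal position it does not return. So it misses the lines $\eta,\eta'$ at the ends of $f$, which proves (a). Under the hypothesis of (b), the curve or arc $w$ must cross an edge as in (a) which is not in $Z$. ∎

For the rest of this section we assume that $\Sigma$ is horizontal.

**Lemma 1.4.** *Any two meridians $D,D'$ of $H$ have corners $\alpha,\alpha'$ with $\alpha\cdot\alpha'=0$.*

**Proof.** Every meridian meets $K$ at least twice. Indeed, if one met $K$ once, the band sum of two copies of it along $K$ would be a meridian missing $K$.

Among the systems which cut $H$ into a single ball, choose $\Delta$ to minimize first the intersection with $K$ and then the intersection with $D$. Let $G\subset P$ be its Whitehead graph.

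Let $u$ be an essential arc in $P$ from a hole $v$ to itself. A neighborhood of $v\cup u$ has two further boundary curves $\lambda_1,\lambda_2$. Both are meridians, and
$$|\lambda_1\cap K|+|\lambda_2\cap K|=|v\cap K|+2|u\cap K|.$$
One of them, say $\lambda_2$, separates $v$ from the other copy of its disk, and so can replace that disk in $\Delta$. Hence $|\lambda_2\cap K|\ge|v\cap K|$, while $|\lambda_1\cap K|\geq 2$. We obtain:

($*$) $|u\cap K|\ge1$, and if equality holds then $|\lambda_2\cap K|=|v\cap K|$.

For a component $A$ of a subgraph of $G-v$, let $\operatorname{Fr}A$ be the frontier in $P$ of a small neighborhood of $A$ and of the edges from $A$ to $v$. It consists of circles and of arcs ending on $v$. If $A$ omits some vertex of $G-v$, one component of $\operatorname{Fr}A$ is essential.

If $G-v$ were disconnected, this would give an essential arc or circle missing $K$, which is impossible. So $G$, which has at least four vertices, is connected and has no cut vertex. By Lemma 1.3(b), $D'$ has a corner $\alpha'$ in some edge. It now suffices to show that $D$ has corners in two different edges.

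Suppose that $D$ misses $\Delta$ and crosses only one edge $f$. Then $G-f$ is disconnected. The frontier of one of its components contains a meridian meeting $K$ at most once, a contradiction.

Suppose that $D$ has a wave $w$ at $v$ which crosses only one edge $f$ of $G-v$. Then $G-v-f$ has two components $A$ and $B$, and $w$ separates them. Now $\operatorname{Fr}A$ meets $K$ once, so it contains an essential arc $u$ with $|u\cap K|=1$.

Both $u$ and $w$ are essential arcs from $v$ to itself in the component of $P-(A\cup B)$ which contains $v$. This component is a pair of pants, so they are isotopic. By ($*$), surgery of $\Delta$ along $w$ gives a system with the same number of intersections with $K$. It has fewer intersections with $D$, which contradicts the choice of $\Delta$. Lemma 1.3(a) finishes the proof. ∎

**Corollary 1.5.** *If $\Sigma$ and $\Sigma_k$ are both weakly reducible, then $|k|\le2$.*

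**Proof.** Let $D,D'$ be meridians of $V$ and $E,E'$ meridians of $W$, with $D\cap E=\emptyset$ and $D'\cap t^k(E')=\emptyset$. Lemma 1.4 gives corners of these four curves with $\alpha'\cdot\alpha=0$ and $\varepsilon\cdot\varepsilon'=0$. Also $\alpha\cdot\varepsilon=0$. Applying (1) twice gives $|\alpha'\cdot\varepsilon'|\le2$, and Lemma 1.2 gives $|k|\le2$. ∎

**Proposition 1.6.** *Let $\Delta$ be a disk system of $V$ whose Whitehead graphs are connected and have no cut vertex. Assume that for each edge $e$ some meridian of $W$ is disjoint from $e$ and from the disks of $\Delta$ at the ends of $e$. Then $\Sigma_k$ is strongly irreducible for $|k|\ge2$.*

**Proof.** Suppose that $D'\cap t^k(E')=\emptyset$ for meridians $D'$ of $V$ and $E'$ of $W$. By Lemma 1.3(b), $D'$ has a corner $\alpha'$ in some edge $e$. Let $E$ be the meridian given by the hypothesis.

No corner of $E$ enters the strip between the two lines at the ends of a lift of $e$. Hence $\alpha'\cdot\varepsilon=0$ for all corners $\varepsilon$ of $E$. By Lemma 1.4, one of these satisfies $\varepsilon\cdot\varepsilon'=0$ for some corner $\varepsilon'$ of $E'$. So $|\alpha'\cdot\varepsilon'|\le1$ by (1), and $|k|\le1$ by Lemma 1.2. ∎

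## §2. Trellis splittings after two twists

We recall the construction of [LM, Section 2]. A *generalized trellis* $T$ is a planar graph made of horizontal lines, one above another, and of vertical edges with distinct endpoints. Consecutive lines are joined by a *layer* of at least three vertical edges, and each vertical edge has an integer coefficient.

Put $V=N(T)$, and let $W$ be its complement in $S^3$. On the tube around an edge with coefficient $a$, the curve $K$ has two *strands* which make $a$ half twists. Along each horizontal line, neighboring tubes are connected by short arcs on the front, and the two outermost strands are connected by a long arc on the back. The *trellis splitting* is $\Sigma=\partial V$. Its genus is denoted by $g(T)$.

It is convenient to roll the plane of $T$ around a vertical cylinder, with the back facing the axis, and to enlarge each horizontal line to a horizontal disk. Then $K$ bounds a surface $S$ which consists of these disks and of twisted bands attached to their rims, and $V$ is an $I$-bundle over $S$. Outside the tubes, $K$ runs along the rims. Each tube has a *cocore*, a meridian of $V$ which meets each of its two strands once.

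Any two edges of one layer span a flat vertical rectangle inside the cylinder, and this rectangle meets $W$ in a meridian disk. If the two edges are cyclically consecutive we call the disk a *wall*. The walls of a layer enclose a *prism*.

The boundary of any such disk runs along each of its two tubes in a vertical line, on the side facing the axis. It meets $K$ only there. During each half twist exactly one strand passes on the side of the axis. We call this a *passage*. Thus a tube has $|a|$ passages, and they alternate between the two strands.

**Proof of Theorem 0.2(a).** Let $\Delta$ consist of all cocores. There is one Whitehead graph for each horizontal line, and it is a cycle of length at least three. Each of its edges joins the cocores of two tubes which are consecutive around a rim.

Any wall which runs along neither of these tubes satisfies the hypothesis of Proposition 1.6. If $T$ has two or more layers, some layer contains at most one of the two tubes, and hence has such a wall. If $T$ has one layer, then $g(T)\ge3$ means that it has at least four edges, and again such a wall exists. ∎

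**Remark 2.1.** The same proof applies to $V=N(S)$ for a checkerboard surface $S$ of a reduced knot diagram, if at least four regions lie outside $S$. Indeed, two crossings which are consecutive on a region of $S$ touch at most three of those regions, and any other one provides the required meridian. So whenever such a splitting is horizontal, $\Sigma_k$ is strongly irreducible for $|k|\ge2$. By [Au] it is horizontal if the diagram is alternating.

## §3. Flypes

An *interior pair* consists of two neighboring edges, neither outermost, in a layer which is neither the first nor the last. On both adjacent lines, no edge of the next layer may end between the two, and such an edge must end between the pair and its neighbor on either side. An *$r$-flype* inserts $|r|$ consecutive edges with coefficient $1$ on one side of the pair, and $|r|$ consecutive edges with coefficient $-1$ on the other side. We use the following result.

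**Theorem 3.1** [LM, Theorem 3.4]. *Under the hypotheses of Theorem 0.2(b), the trellis obtained by an $r$-flype carries the same knot $K$, with the same framing $a(K)$, and its trellis splitting is horizontal.*

The new edges are responsible for the failure at $k=\pm1$.

**Proposition 3.2.** *If some layer contains two neighboring edges with coefficient $1$ and two neighboring edges with coefficient $-1$, then $\Sigma_1$ and $\Sigma_{-1}$ are stabilized.*

**Proof.** Call one of the pairs $c,c'$ and the other $d,d'$. Let $U$ be the wall between $c$ and $c'$, so that $\partial U$ meets $K$ exactly twice. Let $E$ be the wall at $d$ which does not run along $d'$.

Let $\ell\subset S$ be the loop which runs down the band $d$ and up the band $d'$. It is two-sided, so the annulus over it in $V$ has two boundary curves $\ell^+,\ell^-\subset\Sigma-K$. On the horizontal disks we may keep these curves either in the end faces of the prism or on the opposite faces of the disks. In each of the tubes $d,d'$, one of them crosses one adjacent wall once, and the other crosses the other adjacent wall once. Hence $\ell^+\cup\ell^-$ misses $\partial U$ and meets $\partial E$ exactly once.

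The tubes $c,c'$ twist in the same direction. So in one of them, say $c$, the descending strand which makes the passage enters the prism through $U$, at a point $p$. Take an arc in $S$ which starts on this strand just above $p$, runs up the band, and crosses the upper disk to $\ell$. Its two lifts to $\Sigma$ form an arc $\beta$ from $\ell^+$ to $\ell^-$ which crosses $K$ once.

One half of $\beta$ crosses $\partial U$ next to $p$, and then runs up inside the prism and across its top face. The other half runs to the outer side of the tube and over the upper face of the disk, and meets no wall of this layer. So $\beta$ meets $\partial U$ once, and $\beta$, $K$ and $\partial U$ bound a small triangle with vertex $p$. The band sum $D$ of $\ell^+$ and $\ell^-$ along $\beta$ bounds a union of $I$-fibers, which is a disk in $V$.

For $k=\pm1$ the curve $t^k(\partial U)$ meets $\beta$ three times. For one of the two signs the triangle becomes a bigon. For this sign, after an isotopy, $t^k(\partial U)$ meets $\beta$ once and misses $\ell^\pm$. The disjoint curve $t^k(\partial E)$ still meets $\ell^+\cup\ell^-$ once.

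Remove the intersections of $t^k(\partial E)$ with $\beta$ by sliding it along $\beta$ over $t^k(\partial U)$, beginning with the intersections nearest to $t^k(\partial U)$. The resulting curve bounds a disk on the $W$-side of $\Sigma_k$ and meets $D$ exactly once. Hence $\Sigma_k$ is stabilized.

Exchanging the two pairs replaces the triangle by its mirror image, and so gives the other sign of $k$. ∎

**Proof of Theorem 0.2(b).** For $|k|\ge2$, combine Theorem 3.1 with part (a). If $|r|\ge2$, Proposition 3.2 applies for $k=\pm1$. For $k=0$ we have a splitting of $S^3$ of positive genus, which is stabilized by [Wa]. ∎

**Proof of Theorem 0.3.** The first statement is Corollary 1.5. The splitting $\Sigma(2)_{-1}$ is horizontal and stabilized. Twisting it twice gives the stabilized splitting $\Sigma(2)_1$. ∎

## §4. A single twist for knots in plat projections

Let $K$ be as in Theorem 0.1. An even row of the plat has twist boxes $c_{i,1},\dots,c_{i,n}$, and an odd row has boxes $c_{i,1},\dots,c_{i,n-1}$. The trellis of $K$ has one edge for each box. Each odd layer has one further edge, with coefficient $0$, which carries the first and last strings of the plat [LM, Lemma 4.1]. From now on "strand" means a strand in a box.

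Let $\Delta_V$ consist of the cocores of the boxes. Its Whitehead graphs are cycles of length at least three, one for each odd row.

Let $\Delta_W$ consist of the walls of the even rows and, for each box $c$ in an odd row, the disk $U_c$ spanned by $c$ and the $0$-edge of that row. The union of the horizontal disks, the rectangles of the $U_c$ and the solid prisms of the even rows is contractible. So $\Delta_W$ cuts $W$ into these prisms and one *outer ball*. Let $\Gamma$ be the Whitehead graph of the outer ball.

In each passage of a box $c$, a descending strand leaves the outer ball at a vertex $\mathrm t(c)$ of $\Gamma$ and returns at a vertex $\mathrm b(c)$. In an odd row these are the two sides of $U_c$. In an even row they are the outer sides of the two walls at $c$. There are three kinds of edges:

* *Inner edges* are the passages in even rows. They lie in the prisms and join the two walls at a box.
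* *Rungs* join $\mathrm b(c)$ to $\mathrm t(c)$, between consecutive passages of one strand.
* *Long edges* run from one strand to the next, following the plat diagram. They are attached at $\mathrm t(c)$ at the top of a box $c$, and at $\mathrm b(c)$ at its bottom.

As $|a_{i,j}|\ge3$, every strand has a passage and every box has a rung. If $|a_{i,j}|\ge4$, each of the two strands has a rung. There are no loops.

Number the lifts of the strands along $\tilde K$ as $\sigma_s$, $s\in\mathbb Z$, and let $\delta_s$ be the corner of $\Delta_V$ on $\sigma_s$. Consecutive strands lie in different rows, or in different boxes of the first or last row. Hence the disk of $\Delta_W$ through a point of $\sigma_s$ misses the cocores at $\sigma_{s\pm1}$, and its corner $\eta$ at that point satisfies
$$\delta_{s-1}\le\eta\le\delta_{s+1}.\tag{2}$$
Moreover $\eta$ crosses $\delta_s$ inside the tube. If the box has coefficient $a$, then
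$$y_\eta<y_{\delta_s}\iff a<0.\tag{3}$$

To check (3), note that the left side says that the twist $t$ removes this crossing. This depends only on the sign of $a$, so it can be tested on a single Möbius band. There the two meridians meet once before the twist. Afterwards they meet $|1+2a|$ times, this being the order of the first homology of the surgered manifold. The crossing is removed exactly when $|1+2a|=2|a|-1$, that is, when $a<0$.

We now treat $k=1$, and assume that no coefficient equals $-3$. Suppose that $D$ and $E$ are meridians of $V$ and $W$ with $D\cap t(E)=\emptyset$. By Lemma 1.3(b), after renumbering, $D$ has a corner $\alpha$ with $\delta_0\le\alpha\le\delta_1$. Let $e$ be the long edge from $\sigma_0$ to $\sigma_1$.

**Definition 4.1.** The *zone* $Z$ consists of $e$ and, for each $s\in\{0,1\}$ such that the box of $\sigma_s$ has negative coefficient, of all edges with an endpoint on $\sigma_s$. There is one exception. If that box is in the first or last row, we omit the long edge at the end of $\sigma_s$ away from $e$.

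**Lemma 4.2.** *If a corner $\varepsilon$ of $E$ lies in an edge $f$, then $f\in Z$.*

**Proof.** By Lemma 1.2 we may translate $\varepsilon$ so that $x_\alpha<x_\varepsilon$ and $y_\alpha>y_\varepsilon$. Assume that $f\ne e$. Reversing $\tilde K$ and exchanging $L$ and $R$ if necessary, we may assume that the corresponding lift of $f$ comes after $e$. It begins at a point $p$ of some $\sigma_s$ with $s\ge1$. The corner $\eta$ of $\Delta_W$ at $p$ satisfies
$$y_\eta\le y_\varepsilon<y_\alpha\le y_{\delta_1}.$$
By (2) we have $s=1$. By (3) the box $c$ of $\sigma_1$ has negative coefficient, which is therefore at most $-4$.

It remains to exclude the case where $c$ is in the first or last row and $p$ is the last passage of $\sigma_1$. In this case $\delta_0\le\varepsilon\le\delta_3$ by (2).

The ray of $\eta$ from $p$ to $y_\eta$ runs back along the tube, towards $e$. Since $p$ is not the first passage of $\sigma_1$, the ray next crosses a lift $K_1$ of $K$ in the other strand of $c$. The ray of $\delta_1$ towards $y_{\delta_1}$ crosses the same lift. As $y_\alpha$ lies between $y_\eta$ and $y_{\delta_1}$, the line $\alpha$ also crosses $K_1$. Translating $K_1$ to $\tilde K$ gives a second corner $\alpha'$ of $D$. Let $\sigma_q$ be the image of the other strand of $c$.

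We claim that $\delta_{q-1}\le\alpha'\le\delta_{q+1}$. Consider the two cocore lines which cross $K_1$ just before and just after $\delta_1$. By (2), the end $y_\alpha$ lies between them. The line $\tilde K$ lies between them too. Otherwise one of them would bound, together with $\delta_1$, $K_1$ and $\tilde K$, a rectangle, and $\Delta_V$ would have a Whitehead graph with only two vertices. Since the other end of $\alpha$ lies behind $\tilde K$, the claim follows.

The two strands of $c$ are not joined by a bridge. So to get from one to the other, in either direction, $K$ must travel to the far end of the plat and back, and it passes through at least two other strands. Thus no translate of the interval from $\delta_{q-1}$ to $\delta_{q+1}$ overlaps the interval from $\delta_0$ to $\delta_3$. Hence $\alpha'\cdot\varepsilon=0$, which contradicts Lemma 1.2. ∎

Write $\mathrm t_j,\mathrm b_j$ for the vertices of $c_{1,j}$, and put $w_j=\mathrm t(c_{2,j})$. We say that $e$ is *exceptional* if $e$ is the edge $\mathrm t_1\mathrm t_2$ and $w_1=w_2$, or if the analogous condition holds at one of the other three corners of the diagram. By symmetry we will only consider the upper left one.

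**Lemma 4.3.** *After $Z$ is removed, every Whitehead graph of $\Delta_W$ remains connected on deleting any one vertex $v$. The only exception occurs when $e$ is exceptional and $v=w_1$. Then $\{\mathrm t_1,\mathrm b_1\}$ is one additional component.*

**Proof.** The strands $\sigma_0,\sigma_1$ lie in different boxes. The zone contains inner edges or rungs of a box only on one strand, and only if its coefficient is at most $-4$. So every box keeps a rung, and every box in an even row keeps an inner edge. This settles the prisms. It also shows that the walls of each even row still form a cycle in $\Gamma$, which remains connected when $v$ is deleted.

Consider an odd row other than the first or last. The $2n$ strings of the plat give $2n$ routes in $\Gamma$ between the two adjacent even rows. Two routes are single long edges. Each of the others consists of a long edge, a remaining rung, and a long edge.

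The zone destroys at most one of these routes, and $v$ lies on at most four. Since $2n\ge6$, the two even rows remain connected. Each box of the odd row lies on a route not destroyed by $Z$, and the ends of this route are distinct walls. So its vertices other than $v$ remain connected to a wall other than $v$.

It remains to treat the first row, since the last row is symmetric. The long edges above the second row are
$$w_1\mathrm t_1,\qquad \mathrm t_j\mathrm t_{j+1},\qquad \mathrm t_{n-1}w_n,\qquad \mathrm b_jw_j,\qquad \mathrm b_jw_{j+1}.$$
By Definition 4.1, at most one of them is in $Z$, and an edge $\mathrm t_j\mathrm t_{j+1}$ is in $Z$ only if it is $e$. We must connect each vertex of the first row, other than $v$, to a wall other than $v$.

Suppose that $v$ belongs to a box of the first row. Every other box of this row keeps an edge to a wall. The second vertex of the box of $v$ keeps one of its two long edges, which leads to a wall or to another box.

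Suppose that $v$ belongs to no box of the first row. At most two of the $w_j$ equal $v$, and two of the listed edges are attached at each $w_j$. If the first row remains connected, it therefore keeps an edge to a wall other than $v$. Otherwise $e=\mathrm t_j\mathrm t_{j+1}$, and the two pieces are attached to $w_1,\dots,w_{j+1}$ and to $w_{j+1},\dots,w_n$. A piece is cut off only if its list consists of two entries, both equal to $v$. This is the exceptional case. ∎

**Proof of Theorem 0.1.** The trellis splitting is horizontal [LM, Proposition 4.2]. This also follows from Lemma 1.3(b), because the proof of Lemma 4.3 applies with $Z$ empty. So the case $|k|\ge2$ follows from Theorem 0.2(a). For $k=0$ the splitting is stabilized by [Wa]. Reflection in a horizontal plane changes the signs of $k$ and of all coefficients, so it remains to treat $k=1$.

Suppose that $D$ and $E$ exist as above. If $e$ is not exceptional, Lemmas 4.3 and 1.3(b) give a corner of $E$ in an edge outside $Z$. This contradicts Lemma 4.2.

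If $e$ is exceptional, we change one disk of $\Delta_W$. Put $c=c_{1,1}$. Let $N\subset\Sigma$ be a neighborhood of $\partial U_c$ and of the part of the tube of $c$ which contains its passages and its cocore. Then $N$ is a once-punctured torus, and $\partial N$ bounds a disk in $W$. The curve $\partial N$ crosses $K$ four times: once in $e$, and once in each of three long edges which lead to $w_1$.

By Lemma 4.3, the graph $\Gamma-\{w_1,\mathrm t_1,\mathrm b_1\}$ is connected, and $e$ is attached to it. So these three edges are parallel. Replace the wall $w_1$ by its band sum with $\partial N$ along a band which contains them.

The new wall loses three intersections with $K$ and gains one, which lies on $e$. It meets no cocore outside the second row. Hence (2) remains true, and Lemma 4.2 holds with the same proof. The zone now consists of the two halves of $e$ and the same rungs as before.

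The vertices $\mathrm t_1,\mathrm b_1$ have moved from $\Gamma$ into the prism of the second row. By Lemma 4.3, the new outer graph, with the zone removed, is connected and has no cut vertex.

In the prism, two inner edges of $c_{2,1}$ and one of $c_{2,2}$ have merged with the three long edges. Both boxes keep an inner edge, so the walls still form a cycle. Let $w'$ and $w''$ be the walls at $c_{2,1}$ and $c_{2,2}$ other than $w_1$. They are distinct because $n\ge3$. Outside the zone we have the edges $\mathrm t_1w'$, $\mathrm b_1w'$, $\mathrm b_1w''$ and a rung $\mathrm t_1\mathrm b_1$. So this graph is also connected and has no cut vertex.

No loops have been created, so the new disks form a disk system. Lemma 1.3(b) again contradicts Lemma 4.2. ∎

## §5. References

[Au] R. Aumann; *Asphericity of alternating knots*, Ann. of Math. 64 (1956), 374–392.

[Le] J. H. Lee; *Parity condition for irreducibility of Heegaard splittings*, arXiv:0812.0225.

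[LM] M. Lustig, Y. Moriah; *3-manifolds with irreducible Heegaard splittings of high genus*, Topology 39 (2000), 589–618. Statements are numbered as in arXiv:math/9803009.

[MaS] H. Masur, S. Schleimer; *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013), 1–62.

[MM] H. Masur, Y. Minsky; *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000), 902–974.

[Mo] Y. Moriah; *Heegaard splittings of knot exteriors*, arXiv:math/0608137.

[MS] Y. Moriah, J. Schultens; *Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal*, Topology 37 (1998), 1089–1112.

[MSS] Y. Moriah, S. Schleimer, E. Sedgwick; *Heegaard splittings of the form $H+nK$*, arXiv:math/0408002.

[Se] E. Sedgwick; *The irreducibility of Heegaard splittings of Seifert fibered spaces*, Pacific J. Math. 190 (1999), 173–199.

[Wa] F. Waldhausen; *Heegaard-Zerlegungen der 3-Sphäre*, Topology 7 (1968), 195–203.

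[Wh] J. H. C. Whitehead; *On certain sets of elements in a free group*, Proc. London Math. Soc. 41 (1936), 48–56.

[Yo] M. Yoshizawa; *High distance Heegaard splittings via Dehn twists*, Algebr. Geom. Topol. 14 (2014), 979–1004.
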